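\documentclass[10pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem*{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\PMap}{PMap}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\interior}{int}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}

\title{Property (T) and fixed points for big mapping class groups}
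\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every surface of infinite type, whether the pure mapping class group and the closure of the compactly supported mapping classes have Kazhdan's property (T). The second group has property (T), and fixes a point in every uniformly convex Banach space on which it acts, exactly when every planar end is isolated. It fixes a point in every complete CAT(0) space exactly when, in addition, only one end is non-planar. We deduce that the mapping class group of Jacob's ladder has more than one end relative to only one open subgroup. Our method is to lasso handles which escape to infinity and then average.
\end{abstract}
\maketitle

\section{Introduction}

The theory of ends describes how a group comes apart at infinity. By Stallings \cite{Stallings}, if the Cayley graph of a finitely generated group can be cut into two infinite pieces by deleting finitely many edges, then the cut is explained by an action on a tree. One may look for such cuts in every Schreier graph of the group, and this leads to the \emph{ends of a pair} \cite{Scott} and to actions on CAT(0) cube complexes \cite{Sageev}. Each cut also produces an affine action on a Hilbert space, and Kazhdan's \emph{property (T)} excludes all of them at once (Section \ref{sec:T}). The fixed point properties for uniformly convex Banach spaces and for CAT(0) spaces go further in the same direction.

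For a surface of finite type, Ivanov asked whether the mapping class group has property (T) \cite[Problem 2.11(B)]{Kirby}. The fixed point property for CAT(0) spaces fails there, because of the action on the Weil--Petersson completion, although it holds for semisimple actions in dimensions below the genus \cite{Bridson}. This paper is about \emph{big mapping class groups} $\Map(\Sigma)$, where $\Sigma$ has infinite type. We neither use nor obtain an answer to Ivanov's question.

The large-scale geometry of $\Map(\Sigma)$ was set up by Mann--Rafi \cite{MannRafi}, using Rosendal's notion of a \emph{coarsely bounded} (CB) set \cite{Rosendal}. Oh--Qing--Wu \cite{OQW} began the study of its ends by proving that $\Map(\Sigma)$ is one-ended when $\Sigma$ is a stable avenue surface with an end of discrete type. Further one-endedness theorems are due to Bar-Natan--Qing--Rafi \cite{BQR} and Al-Rasheed \cite{AlRasheed}. These results concern the group itself, and they do not restrict its cuts along large subgroups. In fact, the two tools of \cite{OQW}, \emph{flux} and \emph{Hamming distance}, are built from cuts of this kind. The Jacob's ladder surface was left open in \cite{OQW}, and on it the Hamming distance reduces to flux. One is led to ask: \emph{Which actions on trees, Hilbert spaces and CAT(0) spaces does a big mapping class group have, apart from the known ones?} The corresponding question for Gromov hyperbolic spaces was studied by Horbez--Qing--Rafi \cite{HQR}.

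The known actions on trees and Hilbert spaces come from moving ends or genus across the surface. So the basic object is the closure $G(\Sigma)$ of the group of compactly supported mapping classes, a normal subgroup of $\Map(\Sigma)$ whose quotient records exactly this motion (Section \ref{sec:surfaces}). Throughout the paper, \emph{all actions are continuous and isometric}. Our main theorem requires no stability, tameness or CB generation.

\begin{introthm}
Let $\Sigma$ be a surface of infinite type.
\begin{enumerate}
\item If every planar end of $\Sigma$ is isolated, then $G(\Sigma)$ has property (T), and each of its actions on a uniformly convex Banach space has a fixed point.
\item If some planar end of $\Sigma$ is not isolated, then $G(\Sigma)$ acts on a tree with unbounded orbits, and so has neither property.
\item Every action of $G(\Sigma)$ on a complete CAT(0) space has a fixed point if and only if every planar end is isolated and exactly one end is non-planar.
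\end{enumerate}
\end{introthm}

No assumption is made on the dimension of the CAT(0) space or on the type of the isometries. The surfaces in (3) are those obtained from the Loch Ness monster by deleting a closed discrete set, possibly empty. We call them \emph{punctured Loch Ness monsters}. For the pure mapping class group, all of the properties coincide.

\begin{cor}\label{cor:pure}
For a surface $\Sigma$ of infinite type, the following are equivalent: $\PMap(\Sigma)$ has property (T); it has a fixed point in every action on a uniformly convex Banach space; it has a fixed point in every action on a complete CAT(0) space; it has bounded orbits in every action on a tree; $\Sigma$ is a punctured Loch Ness monster.
\end{cor}

For the full group, the theorem reduces these questions to the quotient by $G(\Sigma)$.

\begin{cor}\label{cor:full}
Suppose that $\Sigma$ has infinite type and that every planar end is isolated.
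\begin{enumerate}
\item Every action of $\Map(\Sigma)$ on a uniformly convex Banach space preserves a non-empty closed affine subspace on which $G(\Sigma)$ acts trivially.
\item If $H$ is an open subgroup and the pair $(\Map(\Sigma),H)$ has more than one end, then $H$ contains $G(\Sigma)$.
\item If $\Sigma$ has finitely many ends, then $\Map(\Sigma)$ has property (T) if and only if exactly one of them is non-planar.
\end{enumerate}
\end{cor}

The simplest example with two non-planar ends is Jacob's ladder. There we obtain a complete description of the relative ends. We also find that no action on a Hilbert space can supply a substitute for the Hamming distance.

\begin{cor}\label{cor:ladder}
Let $\Sigma$ be Jacob's ladder, let $\gamma$ be a curve separating its two ends, and let $F$ denote the flux of \cite{OQW}. The only open subgroup $H$ for which $(\Map(\Sigma),H)$ has more than one end is $H=G(\Sigma)$, and this pair has two ends. If $\Map(\Sigma)$ acts on a uniformly convex Banach space and $x$ is a point of that space, then there is a constant $C$ with
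\[
\norm{gx-x}\le C\,F(\gamma,g\gamma)+C\qquad\text{for all } g\in\Map(\Sigma).
\]
\end{cor}

Part of the argument also applies to the plane minus a Cantor set. Its mapping class group is quasi-isometric to an unbounded Gromov hyperbolic graph \cite{Bavard,SC}, and yet it fixes a point in every complete CAT(0) space on which it acts (Theorem \ref{thm:cantor}).

Property (T) is known for oligomorphic groups by Tsankov \cite{Tsankov} and Evans--Tsankov \cite{ET}, for all Roelcke precompact Polish groups by Ibarluc\'ia \cite{Ibarlucia}, and for isometry groups of certain Urysohn spaces by Barritault--Jahel--Joseph \cite{BJJ}. We are not aware of earlier work establishing it for the groups considered here. Roelcke precompact groups are CB, and for a CB group the fixed point properties above are automatic. In contrast, $G(\Sigma)$ is not CB once $\Sigma$ has a puncture or a second non-planar end.

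Our proof combines three older ideas. These are the Mautner phenomenon, Olshanski's method of taking weak limits as part of a configuration is sent to infinity \cite{Olshanski}, and the \emph{lassoing} of distant features of a surface from \cite{OQW}. We lasso handles where \cite{OQW} lassoes ends. Sending a lassoed handle to infinity shows that a point fixed by the stabilizer of a nonseparating arc gives rise to a point fixed by the whole group. Section \ref{sec3} explains this and proves the fixed point statements for punctured Loch Ness monsters. With two non-planar ends, this step has to be repeated infinitely often, and the errors must be summable. Permuting $m$ handles yields only $m$ independent translates of a vector, which is not enough. The main new observation is that $m$ commuting Dehn twists let an arc lasso any subset of $m$ handles, and that averaging over these $2^m$ choices contracts exponentially (Proposition \ref{prop:contraction}). Section \ref{sec4} uses this to prove the theorem in general.

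\subsection*{Open Questions}

Our results leave open the full mapping class groups of most surfaces with non-isolated planar ends. The first test case is the bi-infinite flute.

\begin{ques}
For the bi-infinite flute, is the displacement of a point, in any action of the mapping class group on a Hilbert space, bounded by a function of the Hamming distance?
\end{ques}

The Kazhdan sets that we construct are compact but infinite.

\begin{ques}
When $G(\Sigma)$ has property (T), does it have a finite Kazhdan set?
\end{ques}

\section{Preliminaries and set-up}

\subsection{Surfaces and mapping class groups}\label{sec:surfaces}

The surface $\Sigma$ is connected, orientable, of infinite type and without boundary. A \emph{subsurface} is a closed connected subset of $\Sigma$ which is a surface with compact, possibly empty, boundary. We do not require its boundary circles to be essential. Curves and arcs are simple, arcs are properly embedded, and crossings are transverse. The Dehn twist about a curve $c$ is written $T_c$.

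The group $\Map(\Sigma)$ is Polish. A neighborhood basis of the identity is formed by the open subgroups $\cV_K$ of classes fixing a compact subsurface $K$ pointwise. In particular, $T_{c_n}\to1$ if the curves $c_n$ leave every compact set. For an open set $U\subset\Sigma$, let $\Gamma(U)\le\Map(\Sigma)$ consist of the classes having a representative with compact support in $U$. For a subsurface $Y$ and a closed set $Z$ we abbreviate
\[
\Gamma(Y)=\Gamma(\interior Y),\qquad \Gamma(Y\setminus Z)=\Gamma((\interior Y)\setminus Z).
\]
We write $G=G(\Sigma)$ for the closure of $\Gamma(\Sigma)$. It is normal in $\Map(\Sigma)$ and lies in the subgroup $\PMap(\Sigma)$ of classes fixing every end. The next result is due to Patel--Vlamis and Aramayona--Patel--Vlamis.

\begin{thm}[{\cite[Theorem 4]{PV}, \cite[Theorem 5]{APV}}]\label{thm:APV}
If $\Sigma$ has at most one non-planar end, then $\PMap(\Sigma)=G$. If it has at least two, then flux gives a continuous surjection $\PMap(\Sigma)\to\bZ$. If it has exactly $n$ non-planar ends, with $1\le n<\infty$, then $\PMap(\Sigma)/G\cong\bZ^{n-1}$.
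\end{thm}

\subsection{Arcs and lassos}

We use two standard facts. An arc joining different boundary circles is nonseparating. Two nonseparating arcs with the same endpoints in a compact surface differ by a homeomorphism fixing the boundary pointwise; this is the change of coordinates principle \cite[Section 1.3]{FM}.

\begin{defn}
Let $\alpha$ be an arc in a subsurface $Y$. A \emph{lasso system} for $\alpha$ is a sequence $d_1,\dots,d_m$ of $m\ge1$ disjoint curves in $\interior Y$, each crossing $\alpha$ exactly once, whose union has connected complement in $Y$.
\end{defn}

The arc $T_{d_i}(\alpha)$ is obtained by making $\alpha$ run once around $d_i$.

\begin{lem}\label{lem:lasso}
\begin{enumerate}
\item If $d_1,\dots,d_m$ is a lasso system for $\alpha$, then $Y\setminus(\alpha\cup d_1\cup\dots\cup d_m)$ is connected.
\item A nonseparating arc in a compact surface of genus at least $m\ge1$ has a lasso system of length $m$.
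\end{enumerate}
\end{lem}

\begin{proof}
(1) Cut along the $d_i$. This divides $\alpha$ into $m+1$ arcs, along which we cut one at a time. Each of these arcs has an endpoint on a copy of some $d_i$ that contains no other endpoint. So it joins different boundary circles at the moment it is cut, and the surface stays connected.

(2) Cut along $m$ disjoint curves with connected complement. As in (1), we can successively choose $m+1$ disjoint arcs in the cut surface which glue to an arc with the given endpoints crossing each curve once. This arc is nonseparating by (1). Now change coordinates.
\end{proof}

\begin{lem}\label{lem:generation}
Let $N$ be a compact surface of genus at least $2$, let $\rho$ be an arc in $N$, and let $c$ be a nonseparating curve crossing $\rho$ once. Then the mapping class group of $N$ relative to its boundary is generated by $T_c$ and the stabilizer of $\rho$.
\end{lem}

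\begin{proof}
Let $p,q$ be the endpoints of $\rho$. Consider the graph whose vertices are the isotopy classes of nonseparating arcs from $p$ to $q$. Two vertices are adjacent if the arcs have disjoint interiors, their union has connected complement, and one of them leaves $p$ on the left of the other and reaches $q$ on its right. This is the $1$-skeleton of the disordered arc complex, which is connected in genus at least $2$ by Harr--Vistrup--Wahl \cite[Theorem C]{HVW}. The mapping class group is transitive on vertices and on edges \cite[Section 2]{HVW}.

The arc $T_c(\rho)$ can be drawn so that it follows one side of $\rho$, runs around $c$, and continues along the other side of $\rho$. By Lemma \ref{lem:lasso}(1), $\rho$ and $T_c(\rho)$ therefore span an edge. By edge transitivity, each neighbor of $\rho$ has the form $sT_c^{\pm1}(\rho)$ with $s$ in the stabilizer of $\rho$. So the subgroup in question is transitive on vertices. It contains a vertex stabilizer, so it is the whole group.
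\end{proof}

\subsection{Bands and principal subsurfaces}

Suppose that a subsurface $Y'$ is obtained from a subsurface $Y$ by attaching a band, that is, a $1$-handle. The co-core $\alpha$ of the band is a nonseparating arc in $Y'$, and
\begin{equation}\label{eq:band}
\Gamma(Y'\setminus\alpha)=\Gamma(Y).
\end{equation}
Capping a boundary circle with a disk or a once-punctured disk does not change $\Gamma(Y)$. We call $Y'\supset Y$ a \emph{compact enlargement} of $Y$ if $Y'\setminus Y$ has compact closure. In that case $Y'$ is obtained from $Y$, up to isotopy, by attaching finitely many bands and disks.

For the rest of this subsection, assume that every planar end of $\Sigma$ is isolated. Then $\Sigma$ has infinite genus, since otherwise its end space would be compact and discrete.

\begin{defn}
A compact subsurface $K$ is \emph{principal} if each component of $\Sigma\setminus K$ is bounded by a single circle and is either a once-punctured disk or of infinite genus. The closures of the components of infinite genus are the \emph{branches} of $K$. A \emph{core} of a branch $R$ is a subsurface $K'\cap R$, where $K'$ is principal and $K\subset\interior K'$.
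\end{defn}

Every compact set lies in the interior of a principal subsurface. Indeed, it lies in a compact subsurface whose complementary components are unbounded and have connected boundary. A component of finite genus has only isolated ends, hence finitely many, and all of it except for some punctured disks can be absorbed.

\begin{lem}\label{lem:exhaustion}
Let $R$ be a branch and let $M_0$ be a core of $R$ of genus $m$. There are compact subsurfaces $M_0\subset M_1\subset\cdots$ of $R$ such that each compact subset of $R$ lies in some $M_k$, each $M_k$ is obtained up to isotopy by attaching a band to $M_{k-1}$ away from $\partial R$, and
\[
\genus(M_k)\ge m+\lfloor k/3\rfloor.
\]
\end{lem}

\begin{proof}
Let $M\subset C$ be cores. No component of $R\setminus M$ is relatively compact, so $C$ is obtained from $M$ by attaching some number $n$ of bands and no disks. Inside a component of $R\setminus C$ of infinite genus, glue to $C$, along a boundary interval, a surface of genus $n$ with one boundary circle. The result is a core $C'$. Slide the gluing interval off the $n$ bands. We then see that $C'$ is obtained from $M$ by first attaching $2n$ bands, every second one of which raises the genus, and then $n$ further bands. After $j\le 3n$ of these steps the genus has grown by at least $\lfloor j/3\rfloor$. Start with $M=M_0$ and repeat with $C'$ in place of $M$, choosing the cores $C$ so that they exhaust $R$.
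\end{proof}

\subsection{Actions and fixed points}

Banach spaces are real, so that their isometries are affine. If $X$ is a uniformly convex Banach space, we fix $\theta\in(0,1)$ such that
\begin{equation}\label{eq:theta}
\norm u=\norm v\le\norm{u-v}\quad\Longrightarrow\quad\norm{\tfrac12(u+v)}\le\theta\norm u.
\end{equation}
For every Hilbert space we take $\theta=\sqrt3/2$. A uniformly convex space is reflexive, and its non-empty closed convex subsets contain nearest points.

Now let $X$ be either a uniformly convex Banach space or a complete CAT(0) space. Each bounded set has a unique circumcenter, so a group with a bounded orbit has a fixed point; see \cite{BFGM} and \cite[Chapter II.2]{BH}. By a \emph{limit point} of a bounded sequence $(x_n)$ we mean any weak subsequential limit in the Banach case. In the CAT(0) case we mean the asymptotic center, which is the unique minimizer of $y\mapsto\limsup d(y,x_n)$ \cite[Section 3.1]{Bacak}. In both cases limit points exist, and \emph{an isometry fixing all but finitely many $x_n$ fixes every limit point}.

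Given an action of $G$ on $X$, we write $\Fix(U)$ for the fixed set of $\Gamma(U)$, with the same abbreviations as for $\Gamma$. By density, $\Fix(\Sigma)$ is the fixed set of $G$.

\begin{lem}\label{lem:dense}
For each $x\in X$ and $\varepsilon>0$, there is a compact set $K$ such that $\Fix(\Sigma\setminus K)$ contains a point within $\varepsilon$ of $x$.
\end{lem}

\begin{proof}
By continuity, there is a $K$ such that the $\Gamma(\Sigma\setminus K)$-orbit of $x$ lies within $\varepsilon$ of $x$. Take the circumcenter of this orbit.
\end{proof}

\subsection{Property (T) and ends of pairs}\label{sec:T}

A topological group has \emph{property (T)} if it has a compact subset $Q$, called a Kazhdan set, and there is an $\varepsilon>0$ with the following property. Every continuous unitary representation $\pi$ having a unit vector $\xi$ with $\sup_{q\in Q}\norm{\pi(q)\xi-\xi}<\varepsilon$ has a non-zero invariant vector. For any topological group, property (T) implies that all actions on Hilbert spaces have fixed points \cite[Theorem 2.12.4]{BHV}. An action on a tree with unbounded orbits gives an action on a Hilbert space with unbounded orbits \cite[Section 2.3]{BHV}.

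Let $H$ be an open subgroup of a Polish group $\Lambda$. A set $A\subset\Lambda/H$ is \emph{almost invariant} if $gA\triangle A$ is finite for every $g\in\Lambda$. The \emph{number of ends} $e(\Lambda,H)$ is the dimension over $\bF_2$ of the space of almost invariant sets modulo finite sets. For finitely generated $\Lambda$ it is the number of ends of the Schreier graph \cite{Scott}. Note that $e(\Lambda,H)>1$ exactly when some almost invariant set is infinite and has infinite complement.

\section{Example: the punctured Loch Ness monster}\label{sec3}

This section develops the tools that suffice when there is one non-planar end. We state them for an arbitrary surface $\Sigma$, since they will be needed again. Throughout, $G$ acts on a space $X$ which is either a uniformly convex Banach space or a complete CAT(0) space.

\subsection{Forgetting a ray}

We begin with a form of the Mautner phenomenon.

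\begin{lem}\label{lem:mautner}
Let $U\subset\Sigma$ be a connected open set of infinite genus, and let $r$ be a properly embedded line in $U$. Suppose that $c_1,c_2,\dots$ are nonseparating curves in $U$, each crossing $r$ exactly once, which leave every compact subset of $\Sigma$. Then $\Fix(U\setminus r)=\Fix(U)$.
\end{lem}

\begin{proof}
Every compact subset of $U$ lies in a compact subsurface $N\subset U$ which meets $r$ in a single arc $\rho$. To see this, start with any compact subsurface containing the set and add a thin rectangle around a long segment of $r$.

Let $z\in\Fix(U\setminus r)$. Given $n$, choose such an $N$ in which $c_1$ and $c_n$ are nonseparating. Slide $c_n$ along $\rho$ until it crosses $\rho$ at the same point as $c_1$. After we cut $N$ along $\rho$, the two curves become arcs with the same endpoints, and these arcs are nonseparating by Lemma \ref{lem:lasso}(1). Hence some $h\in\Gamma(U\setminus r)$ takes $c_1$ to $c_n$, up to isotopy. Since $h$ fixes $z$,
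\[
d(T_{c_1}z,z)=d(hT_{c_1}h^{-1}z,z)=d(T_{c_n}z,z).
\]
The right side tends to $0$, so $T_{c_1}$ fixes $z$. Applying Lemma \ref{lem:generation} to larger and larger $N$ shows that $T_{c_1}$ and $\Gamma(U\setminus r)$ generate $\Gamma(U)$.
\end{proof}

\subsection{Lassoing a distant handle}

Next we degenerate an arc to a pair of rays while keeping the corresponding points of $X$ bounded.

\begin{lem}\label{lem:limit}
Let $Y$ be a subsurface of infinite genus, let $d_1,\dots,d_k$ be a lasso system for an arc $\alpha$ in $Y$, and let $x\in\Fix(Y\setminus\alpha)$. There are elements
\[
h_n\in\Gamma\bigl(Y\setminus(\alpha\cup d_1\cup\dots\cup d_{k-1})\bigr)
\]
such that the sequence $x_n=h_nT_{d_k}x$ is bounded and all of its limit points lie in $\Fix(Y)$.
\end{lem}

\begin{proof}
Let $W$ be the result of cutting $Y$ along $\alpha\cup d_1\cup\dots\cup d_{k-1}$. The point $o=\alpha\cap d_k$ gives two points $o_1,o_2\in\partial W$. By Lemma \ref{lem:lasso}(1), $W$ is connected and $d_k$ is a nonseparating arc in $W$ from $o_1$ to $o_2$.

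Since $W$ has infinite genus, it has a non-planar end. Choose closed connected neighborhoods $U_1\supset U_2\supset\cdots$ of this end which shrink to it, miss $\partial W$, and have connected boundary. Put $U_0=W$, and let $S_n$ be the closure of $U_n\setminus U_{n+1}$. After passing to a subsequence, every $S_n$ has genus at least $2$.

In $S_n$ choose disjoint curves $c_n^1,c_n^2$ with connected complement. Then choose disjoint arcs $a_n^1,a_n^2$ from $\partial U_n$ to $\partial U_{n+1}$ such that $a_n^i$ crosses $c_n^i$ once and misses the other curve, and such that the union of the two arcs and the two curves has connected complement in $S_n$. As in Lemma \ref{lem:lasso}, this is done by cutting along the curves and joining each of the four new circles to the old boundary. The endpoints may be prescribed. We let $a_0^i$ begin at $o_i$ and let $a_{n+1}^i$ begin where $a_n^i$ ends. Then $\ell_i=\bigcup_n a_n^i$, for $i=1,2$, are disjoint proper rays.

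For $n\ge1$, let $e_n$ be an arc in $W$ which follows $\ell_1$ from $o_1$ into $S_n$, crosses over to $\ell_2$ inside $S_n$, and follows $\ell_2$ back to $o_2$. It is nonseparating, because $c_0^1$ crosses it once. Changing coordinates in a large compact part of $W$ gives an element $h_n$ of the required group taking $d_k$ to $e_n$. Regard $e_n$ as a curve in $Y$. Since $h_n$ fixes $x$,
\[
x_n=T_{e_n}x,\qquad d(x_n,x)=d(T_{d_k}x,x).
\]
So the sequence is bounded. Let $z$ be a limit point.

The point $x_n$ lies in $\Fix(Y\setminus\alpha_n)$, where $\alpha_n=T_{e_n}(\alpha)$. We represent $\alpha_n$ by resolving the single crossing of $\alpha\cup e_n$ at $o$; the resolution is the same for every $n$. Resolving $\alpha\cup\ell_1\cup\ell_2$ in this way gives disjoint proper rays $r_1,r_2$ starting on $\partial Y$, where $r_i$ consists of one half of $\alpha$ followed by $\ell_i$. On any given compact set, $\alpha_n$ agrees with $r_1\cup r_2$ for large $n$. Hence each element of $\Gamma(Y\setminus(r_1\cup r_2))$ fixes $x_n$ for all large $n$, and therefore fixes $z$.

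The open set $U=(\interior Y)\setminus r_2$ is connected, since $c_1^2$ crosses $r_2$ once. For each $n\ge1$ there is a curve in $S_n$ which crosses $c_n^1$ once and misses $a_n^2$. So $U$ has infinite genus and the curves $c_n^1$ are nonseparating in $U$. Lemma \ref{lem:mautner}, applied to $r_1$ and these curves, gives $z\in\Fix(Y\setminus r_2)$. A second application, to $\interior Y$, $r_2$ and the curves $c_n^2$, gives $z\in\Fix(Y)$.
\end{proof}

\begin{prop}\label{prop:enlarge}
Let $Y$ be a subsurface of infinite genus and $Y'$ a compact enlargement of $Y$. If $\Fix(Y)$ is non-empty, then so is $\Fix(Y')$.
\end{prop}

\begin{proof}
It is enough to treat a single band. Its co-core has a lasso system by Lemma \ref{lem:lasso}(2). Apply \eqref{eq:band} and Lemma \ref{lem:limit}.
\end{proof}

\subsection{Main theorem (special case)}

\begin{thm}\label{thm:loch}
If $\Sigma$ is a punctured Loch Ness monster, then every action of $G$ on a complete CAT(0) space or a uniformly convex Banach space has a fixed point.
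\end{thm}

\begin{proof}
By Lemma \ref{lem:dense}, there is a principal subsurface $K$ with $\Fix(\Sigma\setminus K)\ne\emptyset$. It has a single branch $R$, and $\Fix(R)\ne\emptyset$. By Proposition \ref{prop:enlarge}, $\Fix(K\cup R)\ne\emptyset$. The rest of $\Sigma$ consists of once-punctured disks, so $\Gamma(K\cup R)=\Gamma(\Sigma)$.
\end{proof}

The idea of Lemma \ref{lem:mautner} can also be used with a Cantor set in place of handles.

\begin{thm}\label{thm:cantor}
Let $\cC\subset\bR^2$ be a Cantor set. Every action of $\Lambda=\Map(\bR^2\setminus\cC)$ on a complete CAT(0) space or a uniformly convex Banach space has a fixed point.
\end{thm}

\begin{proof}
Here a \emph{ray} is an isotopy class of arcs from $\infty$ to a point of $\cC$, and a \emph{loop} is an isotopy class of essential arcs from $\infty$ to itself, with interiors missing $\cC$. The ray graph and the loop graph have edges given by disjointness. The ray graph is connected \cite{Bavard}, and the orbit map from $\Lambda$ to the loop graph is a quasi-isometry \cite[Theorem 6.5]{SC}.

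Fix a ray $r$ and a loop $\beta$ disjoint from it. If $g$ fixes $r$, then $\beta$ and $g\beta$ both miss a sufficiently thin loop around $r$. So the stabilizer of $r$ has a bounded orbit in the loop graph, and hence is CB. It therefore has bounded orbits in $X$ and fixes a point $z$. As $\Lambda$ is transitive on rays, $z_{gr}=gz$ defines an equivariant map from rays to $X$.

Cutting the sphere along two disjoint rays with different endpoints gives a disk containing a Cantor set which meets the boundary in two points. Any two such configurations are homeomorphic, by a homeomorphism respecting the boundary identifications. So $\Lambda$ is transitive on ordered pairs $(s,s')$ of this kind, and $\delta=d(z_s,z_{s'})$ does not depend on the pair.

Choose disks $D_n$ shrinking to the endpoint of $r$, each meeting $r$ in one arc and having boundary disjoint from $\cC$. Choose $g_n$ supported in $D_n$ so that $g_nr$ is disjoint from $r$ and has a different endpoint. Then $g_n\to1$, so $\delta=d(z,g_nz)\to0$ and $\delta=0$. Finally, two disjoint rays with the same endpoint are both disjoint from a ray with another endpoint. Thus $s\mapsto z_s$ is constant on the ray graph, and $\Lambda$ fixes $z$.
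\end{proof}

\section{Surfaces of infinite type}\label{sec4}

If $\Sigma$ has several non-planar ends, it is no longer a compact enlargement of one branch together with punctured disks. Infinitely many bands must be attached, and the fixed points supplied by Proposition \ref{prop:enlarge} might drift away to infinity. In CAT(0) spaces this does happen (Proposition \ref{prop:cat0}). In uniformly convex Banach spaces we prevent it by averaging. In Sections \ref{sec:average}--\ref{sec:kazhdan}, every planar end of $\Sigma$ is isolated and $X$ is a uniformly convex Banach space.

\subsection{Averaging over lassos}\label{sec:average}

For a lasso system $d_1,\dots,d_m$ and $0\le k\le m$, define
\[
A_k=\frac{1+T_{d_k}}2\cdots\frac{1+T_{d_1}}2\colon X\to X,
\]
with $A_0$ the identity. This is an average of $2^k$ commuting isometries, so it is affine and $1$-Lipschitz.

\begin{prop}\label{prop:contraction}
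Let $Y$ be a subsurface of infinite genus, and let $d_1,\dots,d_m$ be a lasso system for an arc $\alpha$ in $Y$. For every $x\in\Fix(Y\setminus\alpha)$,
\[
d(A_mx,\Fix(Y))\le\theta^m\,d(x,\Fix(Y)).
\]
\end{prop}

\begin{proof}
The set $\Fix(Y)$ is non-empty by Lemma \ref{lem:limit}. Fix $1\le k\le m$ and put $y=A_{k-1}x$ and $y'=T_{d_k}y$, so that $A_kx=\frac12(y+y')$. Take $h_n$ and $x_n$ from Lemma \ref{lem:limit}, applied to $d_1,\dots,d_k$. After passing to a subsequence, $x_n$ converges weakly to some $z\in\Fix(Y)$.

Both $h_n$ and $T_{d_k}$ commute with $A_{k-1}$, and $h_n$ fixes $x$. Hence
\[
h_ny=y\qquad\text{and}\qquad h_ny'=A_{k-1}x_n.
\]
The map $A_{k-1}$ is continuous and affine, so $h_ny'$ converges weakly to $A_{k-1}z=z$. By weak lower semicontinuity of the norm,
\[
d(y,\Fix(Y))\le\norm{y-z}\le\liminf_n\norm{h_ny-h_ny'}=\norm{y-y'}.
\]
Let $w$ be the point of $\Fix(Y)$ nearest to $y$. Since $T_{d_k}$ fixes $w$, we have $\norm{y-w}=\norm{y'-w}\le\norm{y-y'}$. Now \eqref{eq:theta} gives
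\[
d(A_kx,\Fix(Y))\le\norm{A_kx-w}\le\theta\, d(A_{k-1}x,\Fix(Y)).
\]
The proposition follows by induction on $k$.
\end{proof}

\subsection{Gluing two subsurfaces}

For $m\ge1$ put
\[
\kappa_m=\prod_{k\ge1}\frac{1+\theta^{m+\lfloor k/3\rfloor}}{1-\theta^{m+\lfloor k/3\rfloor}}.
\]
This product converges, and $\kappa_m\to1$ as $m\to\infty$.

\begin{prop}\label{prop:gluing}
Let $R$ be a branch of a principal subsurface, and let $L$ be a subsurface of infinite genus with $L\cap R=\partial R$. If $\Fix(L)$ and $\Fix(R)$ are non-empty, then so is $\Fix(L\cup R)$. Moreover, if $M$ is a core of $R$ of genus $m\ge1$ and $\eta\in\Fix(R)$, then
\[
d(\eta,\Fix(L\cup R))\le\kappa_m\,d(\eta,\Fix(L\cup M)).
\]
\end{prop}

\begin{proof}
Let $M=M_0\subset M_1\subset\cdots$ be given by Lemma \ref{lem:exhaustion}. The sets $X_k=\Fix(L\cup M_k)$ form a decreasing sequence of closed affine subspaces, and they are non-empty by Proposition \ref{prop:enlarge}. Put $D_k=d(\eta,X_k)$ and $m_k=m+\lfloor k/3\rfloor$.

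Let $\alpha$ be the co-core of the band which is attached to $M_{k-1}$ to form $M_k$. By Lemma \ref{lem:lasso}(2), it has a lasso system of length $m_k$ \emph{inside $M_k$}. This is also a lasso system in $L\cup M_k$. Let $A$ be the associated average. The curves lie in $R$, so $A\eta=\eta$.

Let $x$ be the point of $X_{k-1}$ nearest to $\eta$. Then $\norm{Ax-\eta}\le D_{k-1}$ and $d(x,X_k)\le D_{k-1}+D_k$. By \eqref{eq:band} and Proposition \ref{prop:contraction},
\[
D_k\le\norm{\eta-Ax}+d(Ax,X_k)\le D_{k-1}+\theta^{m_k}(D_{k-1}+D_k).
\]
Solving for $D_k$ and iterating gives $D_k\le\kappa_mD_0$ for all $k$. Thus the closed ball of radius $\kappa_mD_0$ about $\eta$ meets every $X_k$. By weak compactness it contains a point of $\bigcap_kX_k$. This intersection is $\Fix(L\cup R)$, because $\Gamma(L\cup R)$ is the union of the groups $\Gamma(L\cup M_k)$.
\end{proof}

\begin{thm}\label{thm:banach}
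If every planar end of $\Sigma$ is isolated, then every action of $G$ on a uniformly convex Banach space has a fixed point.
\end{thm}

\begin{proof}
By Lemma \ref{lem:dense}, there is a principal subsurface $K$ with $\Fix(\Sigma\setminus K)\ne\emptyset$. Let $R_1,\dots,R_n$ be its branches, so that each $\Fix(R_j)$ is non-empty, and put $Y_j=K\cup R_1\cup\dots\cup R_j$. Proposition \ref{prop:enlarge} gives $\Fix(Y_1)\ne\emptyset$. Proposition \ref{prop:gluing} then gives $\Fix(Y_j)\ne\emptyset$ for $j=2,\dots,n$ in turn. Finally, $\Gamma(Y_n)=\Gamma(\Sigma)$.
\end{proof}

\subsection{Kazhdan sets}\label{sec:kazhdan}

For a Polish group, property (T) does not follow formally from the fixed point property on Hilbert spaces. We obtain it from the uniformity of the estimates above. Given a continuous unitary representation $\pi$ of $G$ and a subgroup $V$, let $P_V$ be the orthogonal projection onto the $V$-invariant vectors. For a probability measure $\mu$ on $G$, let $\pi(\mu)=\int\pi(g)\,d\mu(g)$. This operator has norm at most $1$.

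\begin{defn}
For subgroups $W\le V\le G$, write $W\prec V$ if for each $\varepsilon>0$ there is a finitely supported probability measure $\mu$ on $V$ such that
\[
\norm{(\pi(\mu)-P_V)P_W}\le\varepsilon
\]
for \emph{every} continuous unitary representation $\pi$ of $G$.
\end{defn}

This relation is transitive. Indeed, if $\nu$ works for $W\prec W'$ and $\mu$ works for $W'\prec V$, then
\[
(\pi(\mu*\nu)-P_V)P_W=\pi(\mu)(\pi(\nu)-P_{W'})P_W+(\pi(\mu)-P_V)P_{W'}.
\]
Also, if $W\prec V$ and a subgroup $Z$ commutes with $V$, then $WZ\prec VZ$, since $P_{WZ}=P_WP_Z$ and $P_{VZ}=P_VP_Z$.

\begin{lem}\label{lem:prec}
\begin{enumerate}
\item If $Y'$ is a compact enlargement of a subsurface $Y$ of infinite genus, then $\Gamma(Y)\prec\Gamma(Y')$.
\item If $L$ and $R$ are as in Proposition \ref{prop:gluing}, then $\Gamma(L)\Gamma(R)\prec\Gamma(L\cup R)$.
\item If $K'$ is principal, and $K\subset\interior K'$ is principal or empty, then $\Gamma(\Sigma\setminus K')\prec\Gamma(\Sigma\setminus K)$.
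\end{enumerate}
\end{lem}

\begin{proof}
(1) By transitivity it is enough to treat one band. Its co-core has a lasso system of any length $m$. Write $P=P_{\Gamma(Y')}$. For $\xi\in\Fix(Y)$ we have $PA_m\xi=P\xi$, so Proposition \ref{prop:contraction} gives
\[
\norm{A_m\xi-P\xi}=d(A_m\xi,\Fix(Y'))\le\theta^m\norm\xi.
\]

(2) Choose a core $M$ of $R$ of large genus $m$. By (1), choose $\mu$ for the pair $\Gamma(L)\prec\Gamma(L\cup M)$ and a given $\varepsilon$. The operator $\pi(\mu)-P_{\Gamma(L\cup R)}$ vanishes on $\Fix(L\cup R)$. So it suffices to consider a unit vector $\eta\in\Fix(L)\cap\Fix(R)$ orthogonal to that subspace. Proposition \ref{prop:gluing} gives $d(\eta,\Fix(L\cup M))\ge\kappa_m^{-1}$. Hence
\[
\norm{\pi(\mu)\eta}\le\varepsilon+\norm{P_{\Gamma(L\cup M)}\eta}\le\varepsilon+\sqrt{1-\kappa_m^{-2}}.
\]
This bound is independent of $\pi$ and can be made arbitrarily small.

(3) Let $Y$ be a branch of $K$, or $Y=\Sigma$ if $K$ is empty. Let $R_1,\dots,R_n$ be the branches of $K'$ contained in $Y$, and put $Y_j=(K'\cap Y)\cup R_1\cup\dots\cup R_j$. Using (1) once and then (2) repeatedly,
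\[
\Gamma(R_1)\cdots\Gamma(R_n)\prec\Gamma(Y_1)\Gamma(R_2)\cdots\Gamma(R_n)\prec\Gamma(Y_2)\Gamma(R_3)\cdots\Gamma(R_n)\prec\cdots\prec\Gamma(Y_n)=\Gamma(Y).
\]
The groups associated to different branches of $K$ commute, and once-punctured disks contribute trivial groups. So we may apply this to the branches of $K$ one at a time.
\end{proof}

\begin{thm}\label{thm:T}
If every planar end of $\Sigma$ is isolated, then $G$ has property (T).
\end{thm}

\begin{proof}
We choose principal subsurfaces $K_1\subset K_2\subset\cdots$ exhausting $\Sigma$, together with measures $\mu_j$. Put $K_0=\emptyset$, $V_j=\Gamma(\Sigma\setminus K_j)$ and $P_j=P_{V_j}$. Once $K_j$ is chosen, Lemma \ref{lem:prec}(3) gives a finitely supported probability measure $\mu_j$ on $V_{j-1}$ with
\begin{equation}\label{eq:mu}
\norm{(\pi(\mu_j)-P_{j-1})P_j}\le2^{-j-2}\qquad\text{for all }\pi.
\end{equation}
Let $Q_j$ be the support of $\mu_j$. Choose $K_{j+1}$ so large that its interior contains $K_j$ and that every element of $Q_j$ is represented by a homeomorphism supported in $K_{j+1}\setminus K_{j-1}$.

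For even $j$, these regions are disjoint and form a locally finite family. So the infinite product $g_2g_4g_6\cdots$ with $g_j\in Q_j$ converges in $G$, and it depends continuously on its factors. Let $Q_{\rm ev}$ be the compact set of all such products, and let $\nu$ be the image on $Q_{\rm ev}$ of the product measure $\mu_2\times\mu_4\times\cdots$. Define $Q_{\rm odd}$ in the same way, and put $Q=Q_{\rm ev}\cup Q_{\rm odd}$.

Suppose that $\pi$ has no non-zero invariant vector, so that $P_0=0$, and suppose that $\xi$ is a unit vector with $\norm{\pi(q)\xi-\xi}\le\frac12$ for all $q\in Q$. By Lemma \ref{lem:dense}, the increasing projections $P_j$ converge strongly to the identity. Hence $\xi$ is the orthogonal sum of the vectors $\xi_j=(P_j-P_{j-1})\xi$. Write $\xi=\xi_{\rm ev}+\xi_{\rm odd}$ according to the parity of $j$.

Let $j$ be even. For $i>j$, the elements of $Q_i$ lie in $V_j$ and so fix $\xi_j$. Therefore $\pi(\nu)\xi_j=\pi(\mu_2)\pi(\mu_4)\cdots\pi(\mu_j)\xi_j$, and by \eqref{eq:mu} this vector has norm at most $2^{-j-2}\norm{\xi_j}$. By the Cauchy--Schwarz inequality, $\norm{\pi(\nu)\xi_{\rm ev}}\le\frac16\norm{\xi_{\rm ev}}$. We also have $\norm{\pi(\nu)^*\xi-\xi}\le\frac12$. So
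\[
\norm{\xi_{\rm ev}}^2=\langle\xi-\pi(\nu)^*\xi,\xi_{\rm ev}\rangle+\langle\xi,\pi(\nu)\xi_{\rm ev}\rangle\le\Bigl(\frac12+\frac16\Bigr)\norm{\xi_{\rm ev}}.
\]
Thus $\norm{\xi_{\rm ev}}\le\frac23$, and likewise $\norm{\xi_{\rm odd}}\le\frac23$. This gives $1=\norm\xi^2\le\frac89$, a contradiction. So $Q$ is a Kazhdan set, with constant $\frac12$.
\end{proof}

\subsection{Unbounded actions}

We now show that the hypotheses of the main theorem are necessary.

\begin{prop}\label{prop:tree}
Suppose that $\Sigma$ has a non-isolated planar end $e$, and let $\Lambda$ be $G$ or $\PMap(\Sigma)$. Then $\Lambda$ acts on a tree with unbounded orbits.
\end{prop}

\begin{proof}
If $\Sigma$ has genus $0$, fill in all but four of its ends. This gives a continuous homomorphism from $\Lambda$ to the pure mapping class group of the four-times punctured sphere. That group is free of rank $2$ and generated by Dehn twists, so the homomorphism is onto, and we use the Cayley tree.

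Suppose that $\Sigma$ has positive genus. Choose a planar neighborhood of $e$ bounded by one circle, and fill in its ends. This produces a surface $\overline\Sigma$ containing a disk $D$, and elements of $\Lambda$ extend to $\overline\Sigma$, fixing the added points. Choose distinct added points $p_n\ne e$ converging to $e$, and paths $\lambda_n\subset D$ from $p_n$ to $e$ which shrink to $e$. Define
\[
\varphi_n(g)=[g\lambda_n-\lambda_n]\in H_1(\overline\Sigma;\bZ),\qquad\Lambda_k=\{g\in\Lambda:\varphi_n(g)=0\text{ for all }n\ge k\}.
\]
Since $\varphi_n(gh)=\varphi_n(g)+g\varphi_n(h)$, the $\Lambda_k$ form an increasing sequence of subgroups. They are open, because they contain every element fixing a collar of $\partial D$ pointwise. Their union is $\Lambda$, because for each $g$ we have $g\lambda_n\subset D$ for large $n$.

Each $\Lambda_k$ is a proper subgroup. To see this, take an annulus in $\overline\Sigma$ with nonseparating core which contains $p_k$ but not $e$, and whose boundary curves $a,b$ lie in $\Sigma$. Then $T_aT_b^{-1}\in G$ and $\varphi_k(T_aT_b^{-1})=\pm[a]\ne0$.

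Form the tree with vertex set $\bigsqcup_k\Lambda/\Lambda_k$ in which $g\Lambda_k$ is joined to $g\Lambda_{k+1}$. The group $\Lambda$ acts on it with open stabilizers, without inversions, and without a fixed vertex. So its orbits are unbounded.
\end{proof}

For the next construction we need the orthoscheme complex $X(V)$ of the lattice of subspaces of a finite-dimensional vector space $V$. Its points are the formal convex combinations of subspaces lying in a common flag. We use the following facts from \cite{HKS} and \cite[Chapter 7]{CCHO}. The space $X(V)$ is CAT(0). For each basis of $V$, the coordinate subspaces are the vertices of an isometrically embedded Euclidean unit cube. Any two points lie in such a cube.

It follows that $X(B/A)$ embeds isometrically in $X(V)$ whenever $A\subset B\subset V$, and that two subspaces $E,E'$ satisfy
\begin{equation}\label{eq:rank}
d(E,E')^2=\dim E/(E\cap E')+\dim E'/(E\cap E').
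\end{equation}
Homological length functions of this type were used by Grant--Rafi--Verberne \cite{GRV}.

\begin{prop}\label{prop:cat0}
If every planar end of $\Sigma$ is isolated and at least two ends are non-planar, then $G$ acts on a complete CAT(0) space with unbounded orbits.
\end{prop}

\begin{proof}
Let $\gamma$ be a curve which cuts $\Sigma$ into subsurfaces $L$ and $R$ of infinite genus. For $Z\subset\Sigma$, write $[Z]$ for the image of $H_1(Z;\bF_2)$ in $H_1(\Sigma;\bF_2)$. For a principal subsurface $K$ containing $\gamma$ in its interior, put $A_K=[L\setminus K]$ and $B_K=[L\cup K]$. Each component of $\Sigma\setminus K$ is attached along one circle, so $B_K=A_K+[K]$. In particular, $B_K/A_K$ is finite-dimensional. Let $X_K=X(B_K/A_K)$, whose vertices we regard as the subspaces between $A_K$ and $B_K$.

If $K\subset K'$, then $A_{K'}\subset A_K\subset B_K\subset B_{K'}$, so $X_K$ embeds isometrically in $X_{K'}$. The union of the $X_K$ is therefore CAT(0), and so is its completion $X$ \cite[Corollary II.3.11]{BH}.

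The group $\cV_K$ preserves $A_K$ and acts trivially on $[K]$, so it fixes $X_K$ pointwise. A class supported in $K$ preserves $A_K$ and $B_K$, so it preserves $X_K$. For each $K$, every element of $G$ is the product of a compactly supported class and an element of $\cV_K$. Hence $G$ acts on $X$ by isometries. A dense set of points have open stabilizers, so the action is continuous.

The subspace $[L]$ is a vertex of $X$. Given $m$, choose compact subsurfaces $N\subset L$ and $N'\subset R$ of genus $m$, each with one boundary circle, and a compactly supported $g$ taking $N$ to $N'$. Then $g[L]$ contains $[N']$. The intersection form is non-degenerate on $[N']$, and $[N']$ is orthogonal to $[L]$. So $[N']\cap[L]=0$, and \eqref{eq:rank} gives $d([L],g[L])\ge\sqrt{2m}$.
\end{proof}

\subsection{Main theorem}

We can now assemble the results stated in the introduction.

\begin{proof}[Proof of the main theorem]
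Part (1) is Theorems \ref{thm:banach} and \ref{thm:T}. Part (2) follows from Proposition \ref{prop:tree} and Section \ref{sec:T}. In part (3), the condition is sufficient by Theorem \ref{thm:loch}. It is necessary by Propositions \ref{prop:tree} and \ref{prop:cat0}, since a tree is a complete CAT(0) space.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pure}]
If $\Sigma$ is a punctured Loch Ness monster, then $\PMap(\Sigma)=G$ by Theorem \ref{thm:APV}, and the main theorem gives all four properties. Otherwise $\Sigma$ has a non-isolated planar end or at least two non-planar ends. Then $\PMap(\Sigma)$ acts on a tree with unbounded orbits, by Proposition \ref{prop:tree} or Theorem \ref{thm:APV}. This rules out all four properties.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:full}]
Write $\Lambda=\Map(\Sigma)$.

(1) The fixed set of $G$ is non-empty by Theorem \ref{thm:banach}, and it is $\Lambda$-invariant because $G$ is normal.

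(2) Let $A\subset\Lambda/H$ be almost invariant, infinite, and with infinite complement. The set $\Lambda/H$ is countable, so the stabilizer of $A$ is a closed subgroup of countable index. By the Baire category theorem it is open. Hence $\Lambda$ acts continuously on the affine Hilbert space $1_A+\ell^2(\Lambda/H)$, and $G$ fixes a function $f$ in this space. The set $A'=\{f>\frac12\}$ is $G$-invariant and differs from $A$ by a finite set.

Since $\Lambda$ is transitive on $\Lambda/H$, there is a $g\in\Lambda$ with $gA'\ne A'$. By normality of $G$, the non-empty finite set $gA'\triangle A'$ is $G$-invariant. The kernel of the action of $G$ on this set is an open normal subgroup of $G$. It contains the twist about a distant nonseparating curve, and hence the twists about all nonseparating curves. These generate $\Gamma(\Sigma)$ \cite[Corollary 4.16]{FM}, so the kernel is $G$. Thus $G$ fixes a coset of $H$, and by normality $G\le H$.

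(3) The subgroup $\PMap(\Sigma)$ is open and of finite index in $\Lambda$. Property (T) passes in both directions between a group and an open subgroup of finite index, by inducing representations and by averaging over the cosets. Now apply Corollary \ref{cor:pure}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ladder}]
Let $\tau$ be a translation of Jacob's ladder by one handle. Let $\sigma$ be a rotation which preserves $\gamma$, exchanges the two ends, and conjugates $\tau$ to $\tau^{-1}$. By Theorem \ref{thm:APV}, $\Map(\Sigma)/G$ is the infinite dihedral group $D_\infty$ generated by $\tau$ and $\sigma$. The subgroup $G$ is open, since it is closed and has countable index.

By Corollary \ref{cor:full}(2), a pair with more than one end has $G\le H$, and then $e(\Map(\Sigma),H)=e(D_\infty,H/G)$. The Schreier graph of a subgroup of $D_\infty$ is a line if the subgroup is trivial, a ray if it has order two, and finite otherwise. This proves the first statement.

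For the second, write $g=\tau^k\sigma^iu$ with $i\in\{0,1\}$ and $u\in G$. Then $F(\gamma,g\gamma)=|k|$. By Theorem \ref{thm:banach}, $G$ fixes a point $z$, and
\[
\norm{gx-x}\le\norm{gz-z}+2\norm{x-z}\le|k|\norm{\tau z-z}+\norm{\sigma z-z}+2\norm{x-z}.\qedhere
\]
\end{proof}

\end{document}
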